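\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\sa{\mathsf a}
\def\se{\mathsf e}
\def\ls{\lesssim}
\def\la{\lambda}
\def\tU{\widetilde U}
\def\dv{\operatorname{div}}

\begin{document}
\title{Global uniform regularity and optimal convergence rates for the 3D anisotropic MHD equations with Navier boundary condition near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the incompressible MHD equations in the half-space near a constant magnetic field, with viscosity $\ep$ in the $x_2$ and $x_3$ directions and vertical resistivity $\ep$. For small data we prove conormal and Lipschitz bounds that are uniform in time and in $\ep$. The wall may have any Navier friction, the data need not satisfy the slip condition, and no negative Sobolev norm is assumed. As $\ep\to0$ the solutions converge in $L^\infty$ at the rate $\ep^{1/2}$, uniformly in time. If the data have $s$ negative horizontal derivatives, for any $0<s\le1$, they converge in $L^2$ at the rate $\ep^{s/2}$, again uniformly in time. Both exponents are optimal. The earlier result of Gao, Peng, Wu and Yao concerned a frictionless wall and $\frac9{10}<s<1$, and gave the rates $\ep^{1/8}$ and $\ep^{1/4}$.
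\end{abstract}

\tableofcontents

\section{Introduction}

We study a vanishing dissipation limit on the whole time axis, in the presence of a wall. For the Navier--Stokes equations with a Navier condition, the inviscid limit is well understood locally in time. Iftimie and Sueur \cite{IS} described the boundary layer, which has width and amplitude $\sqrt\ep$. Masmoudi and Rousset \cite{MR} obtained uniform conormal and Lipschitz bounds. To reach infinite time one needs a mechanism that stabilizes the limit flow, and a background magnetic field provides one \cite{BSS,CL,HXY,WZ}.

The perturbation $U^\ep=(u^\ep,b^\ep)$ of the state $(0,e_2)$ considered here solves
\begin{equation}\label{mhd}
\left\{\begin{array}{ll}
\p_tu+u\cdot\nabla u-\p_1^2u-\ep\p_2^2u-\ep\p_3^2u+\nabla p=b\cdot\nabla b+\p_2b&\text{in }\R^3_+,\\
\p_tb+u\cdot\nabla b-\Delta_hb-\ep\p_3^2b=b\cdot\nabla u+\p_2u&\text{in }\R^3_+,\\
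\dv u=\dv b=0&\text{in }\R^3_+,\\
u_3=b_3=0,\quad \p_3u_h=\alpha u_h,\quad \p_3b_h=0&\text{on }\{x_3=0\},
\end{array}\right.
\end{equation}
with data $U_0=(u_0,b_0)$. The subscript $h$ refers to the first two coordinates, and $\alpha\ge0$ is the friction coefficient. The \emph{limit system} is \eqref{mhd} with $\ep=0$ and with the boundary conditions $u_3=b_3=0$ only.

In $\R^3$, the stability of the limit system was proved by Lin, Wu and Zhu \cite{LWZ1,LWZ2}, and for data that are merely small in $H^3$ by Lai, Wu, Zhang and Zhao \cite{LWZZ}. In the half-space, following \cite{GWYY}, Gao, Peng, Wu and Yao \cite{GPWY} treated \eqref{mhd} with $\alpha=0$. They assume that the data are small both in a conormal norm and in norms containing $\Lambda_h^{-s}=(-\Delta_h)^{-s/2}$, where $\frac9{10}<s<1$. They prove global uniform bounds and
\begin{equation}\label{old}
\sup_{t\ge0}\|U^\ep-U^0\|_{L^2}\le C\ep^{1/4},\qquad \sup_{t\ge0}\|U^\ep-U^0\|_{L^\infty}\le C\ep^{1/8}.
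\end{equation}
Compressible analogues have since been studied in \cite{GHPW,GPWY2,GWX}. Our aim is to remove the negative Sobolev hypothesis from the regularity theory, to allow a genuine boundary layer, and to replace \eqref{old} by optimal rates.

Let $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=\varphi\p_3$, where $\varphi=x_3/(1+x_3)$. We write $\|\cdot\|$ for the norm of $L^2(\R^3_+)$ and $\|f\|_k^2=\sum_{|\beta|\le k}\|Z^\beta f\|^2$ for that of $H^k_{co}$. The norm of $H^k_{tan}$ contains only $Z_1$ and $Z_2$. Throughout, $u_0$ and $b_0$ are divergence free and tangent to the wall, and
\[
\delta_0:=\|U_0\|_m+\|\p_3U_0\|_{m-1}+\|\p_3^2U_0\|_{m-2}.
\]
We speak of the \emph{compatible case} if $\alpha=0$ and $\p_3u_{0,h}=\p_3b_{0,h}=0$ on the wall.

\begin{theo}\label{T1}
Let $m\ge5$ and $\alpha\ge0$. There is $\delta_*=\delta_*(m,\alpha)>0$ such that, if $\delta_0\le\delta_*$, then for every $\ep\in[0,\frac12]$ the system has a unique global solution $U=U^\ep$ satisfying
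\begin{equation}\label{unif}
\sup_{t\ge0}\|\p_3^jU\|_{m-j}^2+\int_0^\infty\Big(\|\p_3^j(\p_1u,\nabla_hb)\|_{m-j}^2+\|\p_3^j\p_2u\|_{m-j-1}^2\Big)dt\le C\delta_0^2
\end{equation}
for $j=0,1$, and
\[
\sup_{t\ge0}\|\nabla U\|_{L^\infty}^2+\ep\int_0^\infty\|\nabla U\|_{H^m_{tan}}^2dt\le C\delta_0^2 .
\]
If $\ep=0$, or in the compatible case, \eqref{unif} also holds for $j=2$. In the compatible case $m=4$ is allowed. The constant $C$ depends only on $m$ and $\alpha$.
\end{theo}

Rates in $L^2$ depend on the low horizontal frequencies of the data. We measure these by
\begin{equation}\label{Hs}
M_s:=\sup_{0<\la\le1}\la^{-s}\|\mathbf 1_{\{\Lambda_h\le\la\}}U_0\|_{H^2}<\infty,\qquad 0<s\le1 .
\end{equation}
This holds if $\Lambda_h^{-s}\p_3^jU_0\in L^2$ for $j\le2$. It holds with $s=1$ for compactly supported data. We never require $M_s$ to be small. In the next three theorems $m\ge5$ and $\delta_0\le\delta_*$, where $\delta_*(m,\alpha)$ is decreased if necessary.

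\begin{theo}\label{T2}
Let $\ep=0$, or assume the compatible case. Then $\|U^\ep(t)\|_{H^2}\to0$ as $t\to\infty$. Under \eqref{Hs}, $\|U^\ep(t)\|_{H^2}\le C(1+t)^{-s/2}$ with $C$ independent of $\ep$.
\end{theo}

\begin{theo}\label{T3}
Let $\alpha\ge0$ and $W=U^\ep-U^0$. The following hold with constants independent of $\ep$ and $t$.
\begin{itemize}
\item[(i)] $\|W(t)\|_{L^2}\le C\delta_0(\ep t)^{3/4}$, and $\sup_{t\ge0}\|W(t)\|_{L^2}\to0$ as $\ep\to0$.
\item[(ii)] Under \eqref{Hs}, $\ \sup_{t\ge0}\|W(t)\|_{L^2}\le C\ep^{s/2}$.
\item[(iii)] If $m\ge6$, then without assuming \eqref{Hs}, $\ \sup_{t\ge0}\|W(t)\|_{L^\infty}\le C\delta_0\,\ep^{1/2}$.
\end{itemize}
\end{theo}

\begin{theo}\label{T4}
These exponents are optimal for every $\alpha\ge0$.
\begin{itemize}
\item[(i)] If $(\p_3u_{0,h}-\alpha u_{0,h},\p_3b_{0,h})$ does not vanish identically on the wall, then for all small $\ep$
\[
\sup_{t\le1}\|W(t)\|_{L^2}\ge c\,\ep^{3/4},\qquad \sup_{t\le1}\|W(t)\|_{L^\infty}\ge c\,\ep^{1/2}.
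\]
\item[(ii)] For each $s\in(0,1]$ there are arbitrarily small smooth data, vanishing near the wall and satisfying \eqref{Hs}, such that $\sup_{t\ge0}\|W(t)\|_{L^2}\ge c\,\ep^{s/2}$ for all small $\ep$. For $s=1$ they can be taken compactly supported.
\end{itemize}
\end{theo}

\begin{rema}
A uniform bound on $\p_3^2U^\ep$ in $L^\infty_tL^2$ forces $U^0$, and hence $U_0$, to satisfy all the boundary conditions in \eqref{mhd}. The uniform estimate of \cite{GPWY} therefore belongs to the compatible case, and the restriction $j\le1$ in \eqref{unif} cannot be dropped in general.
\end{rema}

\begin{rema}
The hypotheses under which \eqref{old} was proved imply $m\ge5$ and \eqref{Hs}. Under those hypotheses $s/2$ is the best exponent in $L^2$, because the data of Theorem \ref{T4}(ii) with any larger index satisfy them. Letting $s\to0$ in that theorem shows that no algebraic rate in $L^2$ holds without a low-frequency assumption.
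\end{rema}

\begin{rema}
Theorem \ref{T3}(iii) uses one more conormal derivative than \eqref{old}. For $m=5$, interpolating (ii) with the Lipschitz bound gives $\ep^{s/5}$ in $L^\infty$, which still improves \eqref{old}. Our lower bound in $L^\infty$ comes from the boundary layer, and we do not determine the best $L^\infty$ exponent within the compatible case.
\end{rema}

We write $A\ls B$ if $A\le CB$ with $C$ independent of $\ep$ and of the time interval. The symbol $f*g$ denotes a bilinear expression with constant coefficients. Section \ref{S2} describes the method. Theorem \ref{T1} is proved in Section \ref{S3}, Theorems \ref{T2} and \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. The elementary inequalities are collected in Appendix \ref{SA}.

\section{Difficulties and outline of our approach}\label{S2}

\textbf{Step 1: The top-order term.} The magnetic field dissipates $\p_2u$ only with the loss of one derivative. The energy estimates therefore leave a term $\int\p_2u\,|Z_3^k\nabla\times u|^2dx$, which is controlled in \cite{GPWY} by time decay. We use instead the device of \cite{LWZZ}, which writes $\p_2u$ as $\p_t(b-\p_2u)$ plus better terms. We adapt it to conormal derivatives, uniformly in $\ep$, and state the outcome as a linear estimate.

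\textbf{Step 2: The boundary layer.} The usual unknown $(\nabla\times u)_h-\alpha u_h^\perp$ of \cite{MR} creates linear source terms that the dissipation does not control. We subtract from the vorticity an exact solution of the linearized system instead. To bound the remainder at height $x_3=\ell$, we split it into a part of size $\ell^{1/2}$ in $L^2$ and a part of size $\ell^{-1/2}$ in $H^1_0$, as in real interpolation. This gives the Lipschitz bound by energy estimates alone.

\textbf{Step 3: The large-scale vertical velocity.} The divergence condition only gives
\[
\|U_3\|_{L^\infty_{x_3}L^2_{x_h}}\ls\|U\|^{1/2}\|\nabla_hU\|^{1/2},
\]
which contains half of a dissipated quantity. On a time interval of length $T$, terms such as $U_3\p_3U$ and $W_3\p_3U^0$ then lose a factor $T^{1/4}$. We recover this factor because only Alfv\'en waves travelling in opposite directions interact. This structure goes back to \cite{BSS}. We exploit it through the ghost weight of Alinhac \cite{Al} and the characteristic energy flux, as in \cite{CL,HXY}, but with no spatial weight on the data.

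The exponents can be read off from the linear problem. At time $t\le1/\ep$ the vertical diffusion has changed the solution by a relative amount $(\ep t)^{3/4}$ in $L^2$ and $(\ep t)^{1/2}$ in $L^\infty$. The solution itself is then of size $t^{-s/2}$ in $L^2$ and at most $t^{-1/2}$ in $L^\infty$.

\section{Global in time uniform regularity}\label{S3}

In this section $m\ge4$ and $0<\ep\le\frac12$, and we write $U=U^\ep$.

\subsection{Notation and the a priori assumption}

For a pair $V=(v,w)$ of scalars or vectors put $V^\pm=v\pm w$. Subscripts act on both entries, so that $U_3=(u_3,b_3)$. Define
\begin{gather*}
\B(U,V)^\pm=U^\mp\cdot\nabla V^\pm,\qquad \A V=\big((\p_1^2+\ep\p_2^2)v+\p_2w,\ \Delta_hw+\p_2v\big),\\
\LL V=\p_tV+\B(U,V)-\A V-\ep\p_3^2V .
\end{gather*}
The system reads $\LL U+(\nabla p,0)=0$. Here $p=p_1+p_2$, where
\begin{equation}\label{press}
-\Delta p_1=\p_iU^-_j\p_jU^+_i=\nabla_hU*\nabla U,\quad \p_3p_1|_{x_3=0}=0,\qquad p_2=\ep\alpha\Lambda_h^{-1}e^{-x_3\Lambda_h}\big(\dv_hu_h|_{x_3=0}\big).
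\end{equation}
The trace theorem gives $\|\nabla p_2\|_k\ls\ep\|\nabla u\|_{H^k_{tan}}$.

If $\p_tV-\A V=(f_1,f_2)$, then
\begin{equation}\label{cross}
\frac d{dt}\langle\p_2w,v\rangle+\|\p_2v\|^2=\|\p_2w\|^2-\langle\Delta_hw+f_2,\p_2v\rangle+\langle\p_2w,(\p_1^2+\ep\p_2^2)v+f_1\rangle .
\end{equation}
Let $\Gamma$ be the Fourier multiplier $\min(|\xi_h|,1)$. For a small $\kappa>0$, the form
\begin{equation}\label{form}
|\hat v|^2+|\hat w|^2+\kappa(1+|\xi_h|^2)^{-1}\operatorname{Re}(i\xi_2\hat w\cdot\overline{\hat v})
\end{equation}
is equivalent to $|\hat V|^2$. By the Fourier version of \eqref{cross}, its derivative along $\p_tV=\A V$ is at most $-c(\xi_1^2+\Gamma^2)|\hat V|^2$. Hence
\begin{equation}\label{semi}
|e^{t\A(\xi_h)}|\ls e^{-c(\xi_1^2+\Gamma^2)t}.
\end{equation}

On a time interval $I$, and for $p\in\{2,\infty\}$, we use the following mixed norms. The variables are taken in the order $t,x_3,x_2,x_1$, from the outside in.
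\begin{gather*}
E_p=L^\infty L^pL^2L^2,\qquad D_p=L^2L^pL^2L^2,\qquad N_p=L^{4/3}L^pL^2L^1,\\
S_p=L^4L^pL^\infty L^2,\qquad S_p'=L^4L^pL^2L^\infty,\qquad K=S_\infty+L^\infty L^\infty L^\infty L^2 .
\end{gather*}
The index $p=2$ is omitted. A superscript $k$ on $E_p$ or $D_p$ adds all conormal derivatives of order at most $k$. Put
\[
[f]_{k,p}=\|f\|_{E_p^k}+\|\p_1f\|_{D_p^k}+\|\p_2f\|_{D_p^{k-1}},\qquad \|f\|_{\N_p^k}=\|f\|_{D^k_p}+\sum_{j\le k}\|Z_3^jf\|_{N_p}.
\]
By Lemma \ref{LA1}, $[f]_{k,p}$ controls $Z^\beta f$ in $S'_p$ for $|\beta|\le k$ and in $S_p$ for $|\beta|<k$. Moreover $S\cdot S'\subset D$ and $S\cdot D\subset N$ if one factor carries the index $\infty$, and $N\cdot S'\subset L^1$. When we call a product \emph{of type} $S_\infty\cdot S'$, we mean that its factors are estimated in these norms, in this order. Finally, writing $\iint$ for the space-time integral, define the flux and the solution norm by
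\begin{gather*}
\|V\|_\F^2=\sum_\pm\sup_{y\in\R}\iint\frac{|V^\pm|^2}{1+(x_2\mp t-y)^2}\ls\|V\|_D^2,\\
\|V\|_{X^k}=[V]_k+\|\p_2w\|_{D^k}+\sqrt\ep\|\nabla V\|_{D^k}+\sum_{j<k}\|Z_3^jV\|_\F .
\end{gather*}

For fixed $\ep>0$ the system is uniformly parabolic. The standard $H^1$ theory of strong solutions, applied with $m-1$ conormal derivatives, needs no condition on $\p_3U_0$ at the wall. It gives a unique local solution with $(U,\nabla U)\in C_tH^{m-1}_{co}$ and $\nabla^2U\in L^2_tH^{m-1}_{co}$. This solution is smooth for $t>0$ and continues while the first norm stays bounded. The same theory solves the linear parabolic problems used below. On $I=[0,T]$ let
\begin{align*}
\mathcal E(T)={}&[U]_m+[\p_3U]_{m-1}+\|(\p_3U,Z_3\p_3U)\|_K+\sqrt\ep\,\|(\p_3U,\p_2\p_3U)\|_{S_\infty}\\
&+\sqrt\ep\,\|\nabla U\|_{L^2H^m_{tan}}+\sqrt{\ep\alpha}\,\big\|u|_{x_3=0}\big\|_{L^2H^m}.
\end{align*}
For the local solution, the functions measured in $K$ belong to $S_\infty$. So $\mathcal E$ is continuous and $\mathcal E(0+)\ls\delta_0$.

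\begin{prop}\label{P1}
Let $m\ge5$, or let $m\ge4$ in the compatible case. Suppose that $\mathcal E(T)\le\delta$, where $\delta\ge2\delta_0$ is sufficiently small. Then $\mathcal E(T)\ls(\delta\delta_1)^{1/2}$, where $\delta_1=(\delta_0^2+\delta^3)^{1/2}\le\delta$.
\end{prop}

We assume $\mathcal E(T)\le\delta$ until this is proved. Put $\check U=U_3/\varphi=U_3+U_3/x_3$, so that $U\cdot\nabla=U_h\cdot\nabla_h+\check UZ_3$. With the Hardy operator $\mathcal H_1$ of Lemma \ref{LA2} and $\mathcal T=(1+x_3)^{-1}\mathcal H_1$,
\begin{equation}\label{hardy}
U_3/x_3=-\mathcal H_1\dv_hU_h,\qquad Z_3\check U=(\mathcal T-1)\dv_hU_h .
\end{equation}
Consequently
\begin{equation}\label{coef}
\begin{aligned}
&[U]_{m-1,\infty}+[a]_{m-1}+[a]_{m-2,\infty}\ls\delta&&\text{for }a\in\{U,\ ZU,\ \check U,\ U_3/x_3\},\\
&\|a\|_{D^{m-1}}+\|a\|_{D_\infty^{m-2}}\ls\delta&&\text{for }a\in\{\nabla_hU,\ U_3/x_3,\ Z_3\check U\}.
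\end{aligned}
\end{equation}

\subsection{Tangential estimate}

\begin{lemm}\label{Ltan}
We have
\[
\|U\|_{L^\infty H^m_{tan}}+\|(\p_1u,\nabla_hb,\sqrt\ep\nabla U)\|_{L^2H^m_{tan}}+\|\p_2u\|_{L^2H^{m-1}_{tan}}+\sqrt{\ep\alpha}\,\big\|u|_{x_3=0}\big\|_{L^2H^m}\ls\delta_1 .
\]
\end{lemm}

\begin{proof}
Let $\beta_3=0$ and $|\beta|\le m$. In the energy identity for $Z^\beta U$ the pressure and the transport drop out, and the friction has the good sign. The commutator consists of the products $Z^\gamma U*\nabla Z^{\beta-\gamma}U$ with $\gamma\ne0$. They are of type $S_\infty\cdot S'$ if $|\gamma|\le m-2$ and of type $S'_\infty\cdot S$ if $|\gamma|=m-1$. If $|\gamma|=m$ they are covered by \eqref{AK}. So they are $O(\delta^2)$ in $D$, while $\|Z^\beta U\|_D\ls\delta$ for $\beta\neq0$. This bounds every term except the one with $\p_2u$.

For that term apply \eqref{cross} to $Z^\beta U$ with $|\beta|\le m-1$. The same product estimates give $\|Z^\beta\B(U,U)\|_D\ls\delta^2$. The terms with $\ep\p_3^2$ are $O(\ep\|\nabla U\|^2_{H^m_{tan}})$ after an integration by parts. This includes the boundary term $\ep\alpha\int Z^\beta u\cdot\p_2Z^\beta b\,dx_h$, by the $\dot H^{1/2}$ trace inequality.
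\end{proof}

\subsection{A linear conormal estimate}

Call a matrix $\sa$ acting on pairs \emph{admissible} if its entries are linear combinations of the entries of $\nabla_hU$, and the block coupling $v$ to $v$ contains only $\nabla_hu$. For $y\in\R$ define the ghost weight by $(\chi V)^\pm=\chi^\pm V^\pm$, where $\chi^\pm=\pm\arctan(x_2\mp t-y)$.

\begin{lemm}\label{Llin}
Let $1\le k\le m-1$ and let $\sa$ be admissible. Suppose that on $I=[t_0,t_1]\subset[0,T]$
\[
\LL V=\sa V+F+R,\qquad R=R^{(0)}+\sqrt\ep\,\big(\p_2R^{(2)}+\p_3R^{(3)}\big),
\]
and that for each component $i$, either $V_i=0$ or $\sqrt\ep\,\p_3V_i+R^{(3)}_i=0$ on the wall. Put $|R|_k=\|R^{(0)}\|_{L^1H^k_{co}}+\|(R^{(2)},R^{(3)})\|_{D^k}$. Then
\[
\|V\|_{X^k}\ls\|V(t_0)\|_k+|R|_k+\|F\|_{D^k}+\Pi(F)^{1/2}+\mathbf 1_{\{k=m-1\}}\,\delta\,\|(V,Z_3V)\|_K .
\]
Here $\Pi(F)$ is the supremum of $|\int_{t_0}^t\langle Z_3^jF,f\rangle|$ over $t\in I$ and over the test functions $f=Z_3^jV$ with $j\le k$ and $f=\chi Z_3^jV$ with $j<k$, $y\in\R$. In particular, the two terms containing $F$ may be replaced by $\|F\|_{\N^k}$.
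\end{lemm}

\begin{proof}
Put $X=\|V\|_{X^k}$ and
\[
r=|R|_k+\|F\|_{D^k}+\delta X+\mathbf 1_{\{k=m-1\}}\delta\|(V,Z_3V)\|_K,\qquad \mathcal I=\|V(t_0)\|_k^2+r(X+r)+\Pi(F).
\]
It suffices to show $X^2\ls\mathcal I$. The last assertion then follows because the test functions are $O(X)$ in $S'$. For $|\beta|\le k$, the function $V_\beta=Z^\beta V$ solves
\begin{equation}\label{Vb}
\p_tV_\beta+\B(U,V_\beta)-\A V_\beta=Z^\beta(\ep\p_3^2V+F+R)+C_\beta,\qquad C_\beta=Z^\beta(\sa V)-[Z^\beta,\B(U,\cdot)]V .
\end{equation}

\emph{Step 1: Commutators.} Put $(\sa_*V)^\pm=(\sa V)^\pm-k(Z_3\check U^\mp)V^\pm$. We claim that
\begin{equation}\label{comm}
\|C_\beta\|_D+\|\B(U,V)\|_{D^{k-1}}\ls r,\qquad \|C_{je_3}-\mathbf 1_{\{j=k\}}\sa_*Z_3^kV\|_N\ls\delta X\quad(j\le k).
\end{equation}
All terms have the form $Z^\gamma a\,Z^{\gamma'}V$ with $a\in\{U_h,\check U,\sa\}$, $|\gamma|,|\gamma'|\le k$ and $|\gamma|+|\gamma'|\le k+1$. We use \eqref{coef}. If $|\gamma'|=k$, then $|\gamma|\le1$ and the product is of type $S_\infty\cdot S'$. If $|\gamma'|<k$ and either $|\gamma|\le m-2$ or $a=U_h$, it is of type $S'_\infty\cdot S$. There remain $Z^\gamma\check U\,Z_3V$ and $Z^\gamma\sa\,V$ with $|\gamma|=k=m-1$, to which \eqref{AK} applies. This proves the first bound.

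The terms of $C_{je_3}$ are
\[
Z_3^iU_h\cdot\nabla_hZ_3^{j-i}V\ \ (i\ge1),\qquad Z_3^i\check U\,Z_3^{j-i+1}V\ \ (i\ge1),\qquad Z_3^i\sa\,Z_3^{j-i}V\ \ (i\ge0).
\]
Apart from $\sa_*Z_3^kV$, they are of types $S_\infty\cdot D$, $D_\infty\cdot S$ and $D_\infty\cdot S$, except for the first and third when $i=m-1$. In that case \eqref{AZ} extracts a factor $\varphi$ from the coefficient, and \eqref{Aphi} puts $\varphi\nabla_hV$ in $D_\infty$ and $\varphi V$ in $S_\infty$. These two terms are then of types $S\cdot D_\infty$ and $D\cdot S_\infty$.

\emph{Step 2: The top-order term.} Let $f=Z_3^kV=(f',f'')$. We show that $|\iint\sa_*f\cdot f|\ls r(X+r)$ on every interval $[t_0,t]$. Since $\|f''\|_S\ls X$, each term containing $f''$ is of type $D_\infty\cdot S\cdot S'$ and is $O(\delta X^2)$. It therefore suffices to bound
\[
\iint a\,\rho,\qquad \rho=f'_if'_j+f''_if''_j=\tfrac12\sum_\pm f_i^\pm f_j^\pm,
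\]
where, by \eqref{hardy}, $a$ is an entry of $\nabla_hu$ or of $\mathcal T\nabla_hu$. Each such $a$ can be written as
\begin{equation}\label{NF}
a=\p_tA+\p_1A_1+\sqrt\ep\,(\p_2A_2+\p_3A_3+A_4/x_3)+A_5+A_6,
\end{equation}
where the following norms are $O(\delta)$:
\begin{gather*}
A\in L^\infty,\qquad \nabla_hA\in D_\infty,\qquad A,\ ZA,\ \sqrt\ep\,\p_3A,\ A_1,\dots,A_4\in S_\infty,\\
A_5\in L^2L^\infty L^\infty L^1,\qquad A_6\in L^{4/3}L^\infty L^\infty L^2 .
\end{gather*}
For $a=\p_1u$ this is trivial. For $a=\p_2u$ we take $A=b-\p_2u$, as in \cite{LWZZ}. With $\B(U,U)=(Q_u,Q_b)$, the equations give
\[
\p_2u=\p_tA-\p_1^2A+\p_2(\ep\p_2^2u-\nabla p_2)-\ep\p_3^2A+(Q_b-\p_2Q_u)-\p_2\nabla p_1 .
\]
The bounds on $A,A_1,A_2,A_3$ follow from $\mathcal E\le\delta$, \eqref{coef} and \eqref{press}. The term $A_5=Q_b-\p_2Q_u$ is a sum of products of two elements of $S_\infty$. For $A_6=-\p_2\nabla p_1$, the elliptic estimate and the two-dimensional product rule give, at each time,
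\[
\|A_6\|_{L^\infty L^\infty L^2}\ls\|\Delta p_1\|_{H^2_{tan}}\ls\|\nabla_hU\|_{L^\infty_{x_3}H^2_{x_h}}\|\nabla U\|_{H^2_{tan}}^{1/2}\|\nabla_h\nabla U\|_{H^1_{tan}}^{1/2}.
\]
This is $O(\delta^2)$ in $L^{4/3}_t$. The operator $\mathcal T$ preserves all these bounds, and it turns $\p_3A_3$ into $x_3^{-1}(1+x_3)^{-1}(A_3-A_3|_{x_3=0})$. This proves \eqref{NF}.

Insert \eqref{NF} in $\iint a\rho$ and integrate by parts, noting that $f=0$ on the wall. The terms with $A_1,\dots,A_4$ are bounded by $C\delta\|f\|_{S'}\|(\p_1f,\sqrt\ep\nabla f)\|_D$, where Hardy's inequality is used for $A_4$. Those with $A_5$ and $A_6$ are bounded by $C\delta\|f\|_{S'}^2$ and $C\delta\|f\|_{S'}\|f\|_E$. Finally,
\[
\iint\p_tA\,\rho=O(\delta X^2)-\iint A\,\p_t\rho,
\]
and we compute $\p_t\rho$ from \eqref{Vb}.
\begin{itemize}
\item The transport gives $\sum_\pm\iint(U^\mp\cdot\nabla A)f_i^\pm f_j^\pm$, which is estimated like the term with $A_5$.
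\item The first-order part of $\A$ gives $\iint\p_2A\,(f'_if''_j+f''_if'_j)$, which contains $f''$ and is $O(\delta X^2)$.
\item The second-order terms and $R$ are integrated by parts once, using \eqref{Adiff}. Only the derivatives $\p_1f$, $\p_2f''$ and $\sqrt\ep\nabla Z_3^jV$, $j\le k$, appear. The result is at most
\[
C\big(\|A\|_{L^\infty}+\|(\nabla_hA,\sqrt\ep\p_3A)\|_{S_\infty}\big)X(X+|R|_k).
\]
\item The remaining terms are at most $C\|A\|_{S_\infty}\|f\|_{S'}\|Z_3^kF+C_{ke_3}\|_D\ls\delta Xr$.
\end{itemize}

\emph{Step 3: Energy and enhanced dissipation.} Test \eqref{Vb} with $V_\beta$. By \eqref{Adiff}, the vertical diffusion and $R^{(3)}$ yield $\frac\ep2\|Z^\beta\p_3V\|^2$, up to $C\|R^{(3)}\|_k^2$ and terms $C\ep\|Z^\gamma\p_3V\|^2$ with $\gamma_3<\beta_3$. The latter are handled by induction on $\beta_3$. If $\beta$ contains a horizontal derivative, then $\|V_\beta\|_D\ls X$ and we use the first bound in \eqref{comm}. Otherwise we use the second bound, Step 2 and $\Pi(F)$. Thus
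\[
\|V\|_{E^k}^2+\|(\p_1v,\nabla_hw,\sqrt\ep\nabla V)\|_{D^k}^2\ls\mathcal I .
\]
Next apply \eqref{cross} to $V_\beta$ with $|\beta|<k$. By \eqref{comm} and the bound just proved, $\|\p_2v\|_{D^{k-1}}^2\ls\mathcal I$.

\emph{Step 4: Flux.} For $\beta=je_3$ with $j<k$, test \eqref{Vb} with $\chi V_\beta$. Since
\[
(\p_t\mp\p_2)\chi^\pm=-\frac2{1+(x_2\mp t-y)^2},
\]
the first-order linear terms produce the flux. The transport contributes $O(\delta X^2)$. The horizontal diffusion contributes at most $C\|\nabla_hV_\beta\|_D(\|\nabla_hV_\beta\|_D+\|V_\beta\|_\F)$. The other terms are $O(\mathcal I)$ as in Step 3. Taking the supremum over $y$ gives $\|V_\beta\|_\F^2\ls\mathcal I$.
\end{proof}

\begin{lemm}\label{Lnor}
Let $\LL V=\sa V+F$ on $[0,T]$, with $\sa$ admissible. Assume either that $\p_3V=0$ on the wall for $t>0$, or that $V$, $V(0)$ and $F$ vanish on the wall. Then
\[
\|V\|_{X^{m-1}}+\|\p_3V\|_{X^{m-2}}\ls\|V(0)\|_{m-1}+\|\p_3V(0)\|_{m-2}+\|F\|_{\N^{m-1}}+\|\p_3F\|_{\N^{m-2}} .
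\]
\end{lemm}

\begin{proof}
Let $X$ be the left side. It controls $[V]_{m-2,\infty}$, and hence $\|(V,Z_3V)\|_K$. So Lemma \ref{Llin} bounds $\|V\|_{X^{m-1}}$ by the right side plus $C\delta X$.

In the first case $\p_3V$ satisfies the Dirichlet condition. In the second, the equation gives $\p_3^2V=0$ on the wall. In both cases
\[
\LL\p_3V=\sa'\p_3V+\p_3F+F',\qquad F'=(\p_3\sa)V+\p_3U_h*\nabla_hV,
\]
with $\sa'$ admissible. It remains to check that $\|F'\|_{\N^{m-2}}\ls\delta X$.

The first product is bounded in $D^{m-2}$ by \eqref{Aprod}, and its vertical derivatives are of type $D\cdot S_\infty$ unless $Z_3^{m-2}$ falls on $V$. The derivatives of the second are of types $S\cdot S'_\infty$ and $S\cdot D_\infty$ unless $m-2$ of them fall on $\nabla_hV$. In that case \eqref{AK} gives the bound in $D$. For the two remaining terms in $N$, we use \eqref{AZ} to write them as combinations of
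\[
Z_3\sa\;Z_3^i\p_3V\quad\text{and}\quad Z_3U_h*\nabla_hZ_3^i\p_3V,\qquad i\le m-3 .
\]
These are of types $D_\infty\cdot S$ and $S_\infty\cdot D$.
\end{proof}

\subsection{Boundary layer and Lipschitz estimate}

Let $\Omega=((\nabla\times u)_h,(\nabla\times b)_h)$. Then $\p_3U^\pm$ is a linear combination of $\Omega^\pm$ and $\nabla_hU^\pm$. We have
\[
\nabla\times(U^\mp\cdot\nabla U^\pm)=U^\mp\cdot\nabla(\nabla\times U^\pm)+\textstyle\sum_i\nabla U_i^\mp\times\p_iU^\pm ,
\]
and $\nabla U_3$ consists of horizontal derivatives. Therefore
\begin{equation}\label{vort}
\LL\Omega=\sa\Omega+\Phi_0,\qquad \Phi_0=\nabla_hU_h*\nabla_hU_3,\qquad \Omega|_{x_3=0}=\mathsf g:=\big(\alpha(-u_2,u_1)|_{x_3=0},\,0\big),
\end{equation}
with $\sa$ admissible. We lift the boundary value by
\[
\theta(t)=\int_0^t\mathsf k(\tau,x_3)\,e^{\tau\A}\mathsf g(t-\tau)\,d\tau,\qquad \mathsf k(\tau,x_3)=\frac{x_3}{\sqrt{4\pi\ep}\,\tau^{3/2}}e^{-x_3^2/(4\ep\tau)} .
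\]
Then $(\p_t-\A-\ep\p_3^2)\theta=0$, $\theta(0)=0$, and $\theta=\mathsf g$ on the wall.

\begin{lemm}\label{Lth}
For every $j\ge0$, the function $\theta_j=(x_3\p_3)^j\theta$ satisfies
\[
[\theta_j]_{m-1,\infty}+\|\theta_j\|_{E^{m-1}}+\|\nabla_h\theta_j\|_{D^{m-1}}\le C_j(\delta\delta_1)^{1/2}.
\]
\end{lemm}

\begin{proof}
Since $j$ is arbitrary, it suffices to treat horizontal derivatives. The kernel $\mathsf k_j=(x_3\p_3)^j\mathsf k$ satisfies
\[
|\mathsf k_j|\ls z^{-1}(1+\tau/z)^{-3/2}\quad(z=x_3^2/\ep),\qquad \|\mathsf k_j(\tau)\|_{L^2_{x_3}}\ls\ep^{1/4}\tau^{-3/4}.
\]
By the first bound, $\sup_{x_3}\|\p_h^\gamma\theta_j(t)\|_{L^2(\R^2)}$ is dominated by the Hardy--Littlewood maximal function in time of $\|\p_h^\gamma\mathsf g\|_{L^2(\R^2)}$. The maximal theorem in $L^2_t$ and $L^\infty_t$, the trace inequality and Lemma \ref{Ltan} give the bound on $[\theta_j]_{m-1,\infty}$.

Next use the second bound and split the integral at $\tau=1/\ep$. This gives
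\[
\|\theta_j(t)\|_{H^{m-1}_{tan}}\ls\|\mathsf g\|_{L^\infty H^{m-1}}+\sqrt\ep\,\|\mathsf g\|_{L^2H^{m-1}}\ls(\delta\delta_1)^{1/2}.
\]
Finally, for fixed $\xi_h$, \eqref{semi} and Young's inequality give
\[
\Gamma^2\|\hat\theta_j\|^2_{L^2_{t,x_3}}\ls\sqrt\ep\,\Gamma\,\|\hat{\mathsf g}\|^2_{L^2_t}\ls\Gamma^2\|\hat u\|^2_{L^2_{t,x_3}}+\ep\|\p_3\hat u\|^2_{L^2_{t,x_3}} .
\]
Multiply by $(1+|\xi_h|^2)^m$, integrate in $\xi_h$, and apply Lemma \ref{Ltan}.
\end{proof}

The remainder $\eta=\Omega-\theta$ vanishes on the wall for $t>0$ and solves
\[
\LL\eta=\sa\eta+\Phi,\qquad \Phi=\Phi_0+\sa\theta-\B(U,\theta),\qquad \eta(0)=\Omega(0).
\]

\begin{lemm}\label{LPhi}
We have $\p_3\Phi=\Phi'+\Phi''/x_3$, where
\[
\|\Phi\|_{\N^{m-1}}+\|\Phi'\|_{\N^{m-2}}+\|(\Phi,\Phi'')\|_{\N_\infty^{m-2}}\ls\delta^2 .
\]
The same holds for $\Phi_0$, with $\Phi''=0$.
\end{lemm}

\begin{proof}
Consider first $\Phi_0$. When at most $m-1$ derivatives are distributed, one factor receives at most $m-3$ and lies in $S_\infty$. The other lies in $S'\cap D$, and in $S'_\infty\cap D_\infty$ if the total order is at most $m-2$. The derivative $\p_3\Phi_0=\p_3\nabla_hU*\nabla_hU$ is treated in the same way, unless $m-2$ derivatives fall on its second factor. It is then of type $S\cdot(S'_\infty\cap D_\infty)$.

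The other terms of $\Phi$ are
\[
\nabla_hU*\theta,\qquad (U_3/x_3)*\theta_1,\qquad U_h*\nabla_h\theta .
\]
We put into $\Phi'$ the terms in which $\p_3$ falls on the first factor. Then $\Phi''$ consists of the same three products with $\theta_j$ replaced by $\theta_{j+1}$. The bounds in $D^{m-1}$, $D^{m-2}$ and $D_\infty^{m-2}$ follow from \eqref{Aprod} and its proof, with the index $\infty$ on the second factor. The only exception is $U_h*\nabla_hZ^\beta\theta$ with $|\beta|=m-1$, which is bounded by $\|U\|_{L^\infty}\|\nabla_h\theta\|_{D^{m-1}}$.

For the bounds in $N$, note that $Z_3^i\theta_j\in S_\infty$ and $Z_3^i\nabla_h\theta_j\in D_\infty$ for all $i,j$. So the first two products are of type $D\cdot S_\infty$ and the third is of type $S\cdot D_\infty$. For $\Phi$ and $\Phi''$ up to order $m-2$, the first factors carry the index $\infty$ as well, by \eqref{coef}.
\end{proof}

\begin{lemm}\label{LLip}
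We have $\|\eta\|_{E_\infty^{m-3}}\ls\delta_1$. If $m\ge5$, then also $\|\eta\|_{X^{m-1}}\ls\delta_1$.
\end{lemm}

\begin{proof}
Fix $\ell\in(0,1]$ and let $\zeta=e^{-x_3/\ell}$. All conormal derivatives of $\zeta$ are bounded, and they are $O(\ell^{1/2})$ in $L^2(\R_+)$. Those of $\p_3\zeta$ and of $(1-\zeta)/x_3$ are $O(\ell^{-1/2})$ in $L^2(\R_+)$.

By linearity $\eta=\eta^1+\eta^2$. Here $\eta^1$ solves the Dirichlet problem for $\LL-\sa$ with data $\zeta\Omega(0)$ and source $\zeta\Phi$, and $\eta^2$ solves it with $(1-\zeta)\Omega(0)$ and $(1-\zeta)\Phi$. The last two functions vanish on the wall. The conormal derivatives of $\Omega(0)$ up to order $m-2$ are $O(\delta_0)$ in $L^\infty_{x_3}L^2_{x_h}$. So Lemmas \ref{Llin}, \ref{Lnor} and \ref{LPhi} give
\[
\|\eta^1\|_{X^{m-2}}\ls\ell^{1/2}\delta_1,\qquad \|\eta^2\|_{X^{m-1}}+\|\p_3\eta^2\|_{X^{m-2}}\ls\ell^{-1/2}\delta_1 .
\]
For $|\beta|\le m-3$, \eqref{Aphi} and the boundary condition yield
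\[
\|Z^\beta\eta(t,\cdot,\ell)\|_{L^2(\R^2)}\ls\ell^{-1/2}\|\eta^1(t)\|_{m-2}+\ell^{1/2}\|\p_3Z^\beta\eta^2(t)\|\ls\delta_1 .
\]
This covers every height $x_3\le1$. For $x_3>1$ use \eqref{Aphi} and the decomposition with $\ell=1$. If $m\ge5$, it follows that $\|(\eta,Z_3\eta)\|_K\ls\delta_1$, and Lemma \ref{Llin} with $k=m-1$ gives the second bound.
\end{proof}

\subsection{Global in time uniform regularity}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $m\ge5$. Recall that $\p_3U$ is a combination of $\eta$, $\theta$ and $\nabla_hU$, and that $Z_3U=\varphi\p_3U$. Lemmas \ref{Ltan}, \ref{Lth} and \ref{LLip}, with an induction on the number of vertical derivatives, give
\begin{equation}\label{closed}
[U]_m+[\p_3U]_{m-1}+\|\p_2b\|_{D^m}+\|\p_2\p_3b\|_{D^{m-1}}+\|\nabla U\|_{E_\infty^{m-3}}\ls(\delta\delta_1)^{1/2}.
\end{equation}
The last term controls $\|\nabla U\|_{L^\infty}$ and the norm in $K$. For $f\in\{\eta,\p_2\eta\}$,
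\[
\ep\|f\|_{S_\infty}^4\ls\ep\int\|f\|\,\|\p_2f\|\,\|\p_3f\|\,\|\p_2\p_3f\|\,dt\ls\delta_1^4 .
\]
The corresponding norms of $\theta$ and $\nabla_hU$ are already bounded. This controls every term of $\mathcal E$.

In the compatible case $\theta=0$, and $\Omega(0)$ and $\Phi_0$ vanish on the wall. For $m\ge4$, Lemma \ref{Lnor} gives directly
\begin{equation}\label{Om}
\|\Omega\|_{X^{m-1}}+\|\p_3\Omega\|_{X^{m-2}}\ls\delta_1 .
\end{equation}
This controls $[\Omega]_{m-2,\infty}$, and the same conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\delta=C_0\delta_0$ with $C_0$ large, and then $\delta_*$ small. Proposition \ref{P1} improves $\mathcal E\le\delta$ to $\mathcal E\le\delta/2$. By continuity the solution is global. Now $\delta_1\ls\delta_0$, and \eqref{closed} and \eqref{Om} prove the theorem for $\ep>0$.

By the Aubin--Lions lemma, $U^\ep$ and $\nabla_hU^\ep$ converge in $L^2_{loc}$ along a subsequence as $\ep\to0$. The limit $U^0$ solves the limit system and satisfies \eqref{closed}. It is Lipschitz, hence unique by the $L^2$ energy estimate.

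To bound $\p_3^2U^0$, let $\Omega_N^\ep$ solve the equation in \eqref{vort} with data $\Omega(0)$ and the \emph{Neumann} condition. By Lemmas \ref{Lnor} and \ref{LPhi} it satisfies \eqref{Om}. Its weak limit and $\Omega^0$ solve the same linear system with $\ep=0$ and the same data. The transport fields are tangent to the wall and $\sa$ is bounded, so the two coincide by the $L^2$ energy estimate. Hence $\Omega^0$ satisfies \eqref{Om}.
\end{proof}

We record that, for $\ep=0$ and in the compatible case,
\begin{equation}\label{lim}
\sum_{j\le2}[\p_3^jU]_{m-j}+\sum_{i\le m-2}\|Z_3^i\p_3U\|_\F+\sum_{i\le m-3}\|Z_3^i\p_3^2U\|_\F\ls\delta_0\qquad\text{on }[0,\infty).
\end{equation}

\section{Convergence rate of solution}\label{S4}

From now on $m\ge5$ and $U=U^\ep$. Let $\tU$ be either $U^0$ or $0$, with pressure $\tilde p$. Put $V=U-\tU$ and $q=p_1-\tilde p$. Then
\begin{equation}\label{diff}
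\LL V+\B(V,\tU)+(\nabla q,0)=R:=\ep\p_3^2\tU+(\ep\p_2^2\tilde u-\nabla p_2,0).
\end{equation}
Define $g$ on $\R^3_+$ by $g_h=\p_3\tU_h-(\alpha u_h,0)$ and $g_3=0$. On the wall, $V_3=0$ and $\p_3V_h=-g_h$. So for any $\ell\in(0,1]$ the splitting
\begin{equation}\label{split}
R^{(3)}=\sqrt\ep\,e^{-x_3/\ell}g,\qquad R^{(2)}=0,\qquad R^{(0)}=R-\sqrt\ep\,\p_3R^{(3)}
\end{equation}
satisfies the boundary hypothesis of Lemma \ref{Llin}. If $\ep|I|\le1$, the choice $\ell=\sqrt{\ep|I|}$ and Theorem \ref{T1} give
\begin{equation}\label{Rsize}
|R|_{m-2}\ls\delta_0(\ep|I|)^{3/4}.
\end{equation}

Let $P_{\le\la}$ be a smooth horizontal frequency cutoff, equal to $1$ for $|\xi_h|\le\la$ and to $0$ for $|\xi_h|\ge2\la$. Put $P_{>\la}=1-P_{\le\la}$ and $f_\la=(P_{\le\la}-P_{\le\la/2})f$. Frequencies $\la,\mu,\nu$ are dyadic. These operators are bounded on all our spaces, whose norms are invariant under horizontal translations.

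\subsection{Interaction of Alfv\'en waves}

For pairs $a,G$ put $(a\diamond G)^\pm=a^\mp G^\pm$, and let
\[
\|a\|_{Y_p}^2=\sum_\pm\int_\R\sup_{t\in I}\big\|a^\pm(t,\cdot,y\mp t,\cdot)\big\|^2_{L^p_{x_3}L^2_{x_1}}dy,\qquad Y=Y_2 .
\]
The change of variables $(t,x_2)\mapsto(x_2+t,x_2-t)$ shows that $\|a\|_\F\ls\|a\|_Y$. Suppose that
\[
(\p_t\mp\p_2)\psi^\pm=\p_3(\ep\p_3\psi^\pm+\sqrt\ep\rho_3^\pm)+\rho_0^\pm+\rho_1^\pm,
\]
either on $\R^3$, or on $\R^3_+$ with boundary conditions as in Lemma \ref{Llin}. Multiply by $\psi^\pm$, integrate in $(x_1,x_3)$, and then integrate along the lines $x_2=y\mp t$. This gives
\begin{equation}\label{char}
\|\psi\|_Y^2\ls\|\psi(t_0)\|^2+\|\rho_0\|^2_{L^1L^2}+\|\psi\|_D\|\rho_1\|_D+\|\rho_3\|_D^2 .
\end{equation}

\begin{lemm}\label{Lbil}
If $a$ has horizontal spectrum in $\{|\xi_h|\le2\la\}$ with $\la\le1$, then
\[
\|a\diamond G\|_D\ls\|a\|_{Y_\infty}\min\Big\{\la^{1/2}\|G\|_\F,\ \|G\|_\F^{1/2}\|\p_1G\|_\F^{1/2}\Big\}.
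\]
\end{lemm}

\begin{proof}
Let $\Psi^\mp(y)$ be the integrand in the definition of $\|a\|^2_{Y_\infty}$. Since $a$ is reproduced by convolution in $x_2$ with a fixed Schwartz function,
\[
\|a^\mp(t,\cdot,x_2,\cdot)\|^2_{L^\infty_{x_3}L^2_{x_1}}\ls\int\frac{\Psi^\mp(y)\,dy}{1+(x_2\mp t-y)^2}.
\]
For fixed $(t,x_2)$, estimate the product in $L^2_{x_1,x_3}$ by putting one factor in $L^\infty_{x_1}$. This is done either for $a$, by Bernstein's inequality, or for $G$, by the one-dimensional Agmon inequality. Then integrate in $(t,x_2)$, and lastly in $y$.
\end{proof}

\begin{lemm}\label{Lnull}
Let $V$ solve \eqref{diff} on $I$. Assume either that $R=0$ and $g=0$ (here $\ep=0$ is allowed), or that $\ep|I|\le1$ and $R$ is split as in Lemma \ref{Llin}. Then $V_3=V_3^\sharp+\sum_{\la\le1}a_\la$, where all pieces vanish on the wall, $a_\la$ has horizontal spectrum in $\{\la/2\le|\xi_h|\le2\la\}$, and
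\begin{gather*}
\|V_3^\sharp\|_{D_\infty}\ls\|\nabla_hV\|_D,\qquad \|\p_3V_3^\sharp\|_{D_\infty}\ls\|(\nabla_hV,\nabla_h\p_3V)\|_D,\\
\|(a_\la,\p_3a_\la,a_\la/\varphi)\|_{Y_\infty}\le\la^{1/2}c_\la,\qquad \|c_\la\|_{\ell^2}\ls\|V\|_E+\|\nabla_hV\|_D+|R|_0 .
\end{gather*}
Moreover, if $\tilde a_\la$ denotes $a_\la$, $\p_3a_\la$ or $a_\la/\varphi$, then for all pairs $G,f$
\begin{equation}\label{tri}
\sum_{\la\le1}\Big|\iint(\tilde a_\la\diamond G)\cdot f\Big|\ls\|c_\la\|_{\ell^2}\big(\|G\|_\F\|\Gamma f\|_D+\|\Gamma G\|_D\|f\|_\F\big).
\end{equation}
\end{lemm}

\begin{proof}
Extend horizontal components evenly and third components oddly in $x_3$, with the opposite parities for $R^{(3)}$. The boundary conditions ensure that the equation holds on $\R^3$. With $\mathbb P$ the Leray projector,
\[
(\p_t\mp\p_2-\ep\p_3^2)V^\pm=(\p_1^2+\ep\p_2^2)v\pm\Delta_hw+\mathbb P\big(R^\pm-\textstyle\sum_j\p_jJ_j^\pm\big),\qquad J_j^\pm=U_j^\mp V^\pm+V_j^\mp\tU^\pm .
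\]
Let $a_\la$ be the part of $(V_3)_\la$ with $|\xi_3|\le1$. Then $V_3^\sharp$ has spectrum in $\{|\xi|\ge1\}$. Its bounds follow because $\nabla V_3$ consists of horizontal derivatives.

Put $n=\|V\|_E+\|\nabla_hV\|_D+|R|_0$. Each $J_j$ is of type $S_\infty\cdot S'$, so $\|J_j\|_D\ls n$. The trace theorem gives $\|V_3\|_{L^\infty_{x_3}L^4_{x_h}}\ls\|\nabla V_3\|\ls\|\nabla_hV\|$, and likewise for $U_3$. Hence
\[
\|\Lambda_h^{-1/2}J_3\|_D\ls\|J_3\|_{L^2_{t,x_3}L^{4/3}_{x_h}}\ls n .
\]
Define
\[
\sigma_\la(\xi_3)=\min\{1+|\xi_3|/\la,\ \la^{-1/2}\},\qquad \psi_\la=\sigma_\la(-i\p_3)a_\la .
\]
The third component of a divergence-free field carries the factor $|\xi_h|/|\xi|$. On the spectrum of $a_\la$,
\[
\sigma_\la\frac{|\xi_h|}{|\xi|}\ls1,\qquad \sigma_\la\frac{|\xi_h|}{|\xi|}|\xi_3|\ls\la^{1/2}.
\]
So $\|\psi_\la\|\ls\|V_\la\|$, and $\psi_\la$ satisfies the equation preceding \eqref{char} with $\rho_3=0$ and
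\[
\sum_\la\big(\|\rho_{0,\la}\|_{L^1L^2}^2+\la^{-2}\|\rho_{1,\la}\|_D^2\big)\ls n^2 .
\]
Here all of $R$ is put into $\rho_0$, which is possible because $|\xi|\ls1$ and $\ep|I|\le1$. Thus \eqref{char} gives $\sum_\la\|\psi_\la\|_Y^2\ls n^2$. Since $\int_{-1}^1\sigma_\la^{-2}d\xi_3\ls\la$, the Cauchy--Schwarz inequality in $\xi_3$ yields $\|(a_\la,\p_3a_\la)\|_{Y_\infty}\ls\la^{1/2}\|\psi_\la\|_Y$. The bound on $a_\la/\varphi$ follows because $a_\la$ is odd.

Finally, comparing spectra gives
\begin{equation}\label{tri2}
\iint(\tilde a_\la\diamond G)\cdot f=\iint(\tilde a_\la\diamond P_{\le\la/8}G)\cdot P_{>\la/8}f+\iint P_{>\la/8}G\cdot(\tilde a_\la\diamond f).
\end{equation}
Now \eqref{tri} follows from Lemma \ref{Lbil} and $\sum_{\la\le1}\la^2\|P_{>\la/8}f\|_D^2\ls\|\Gamma f\|_D^2$.
\end{proof}

\subsection{Conormal estimate of the difference}

\begin{prop}\label{Pdiff}
Let $I=[t_0,t_1]$, $\ep|I|\le1$ and $1\le k\le m-3$. For any splitting of $R$ as in Lemma \ref{Llin},
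\[
\|V\|_{X^k}+\|(q,\nabla q)\|_D\ls\|V(t_0)\|_k+|R|_k .
\]
\end{prop}

\begin{proof}
Let $X=\|V\|_{X^k}$. We apply Lemma \ref{Llin} with
\[
(\sa V)^\pm=-V_h^\mp\cdot\nabla_h\tU^\pm,\qquad F=-V_3\diamond\p_3\tU-(\nabla q,0).
\]
The matrix $\sa$ is built from $\tU$ rather than $U$, but the proof of the lemma applies unchanged. Indeed, $\tU$ satisfies \eqref{coef}, and \eqref{NF} holds for $\nabla_h\tilde u$ with $A_2=A_3=A_4=0$ and $\|\p_3A\|_{S_\infty}\ls\delta_0$, by \eqref{lim}.

We first have
\begin{equation}\label{VDU}
\|V*\nabla_h(U,\tU)\|_{D^k}+\|V_3*\p_3(U,\tU)\|_{D^k}\ls\delta_0X .
\end{equation}
The first term is covered by \eqref{Aprod}. In the second, $[V_3]_{k-1,\infty}\ls X$ by the divergence condition. So it is of type $S'_\infty\cdot S$ unless $k$ derivatives fall on $V_3$, and then \eqref{AK} applies.

\emph{The pressure.} It satisfies the homogeneous Neumann condition and
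\[
-\Delta q=\p_i\p_j(U_i^-V_j^++V_i^-\tU_j^+)=\dv(V^+\cdot\nabla U^-+V^-\cdot\nabla\tU^+).
\]
By reflection, the first form gives $\|q\|_D\ls\delta_0X$. By \eqref{ANeu} and \eqref{VDU}, the second gives $\|\nabla q\|_{D^k}\ls\delta_0X$.

Consider $\Pi$ for the pressure term. For $j=0$, integration by parts leaves only $\iint q\,\p_2\chi^\pm V_2^\pm=O(\delta_0X^2)$. For $j\ge1$ the third component is $O(\delta_0X^2)$, since $Z_3V_3=-\varphi\dv_hV_h$ gives $\|Z_3^jV_3\|_D\ls X$. In the horizontal components we move $\nabla_h$ onto the test function. If $j=k$, we also move one $Z_3$ from the test function onto $q$. The result is at most $C\|q\|_{D^{k+1}}X\ls\delta_0X^2$.

\emph{The term $V_3\diamond\p_3\tU$.} The terms of $Z_3^j(V_3\diamond\p_3\tU)$ in which $V_3$ is differentiated are of type $D\cdot S_\infty$, once the factor $\varphi$ in \eqref{AZ} is moved onto $\tU$. The term $V_3^\sharp\diamond Z_3^j\p_3\tU$ is of type $D_\infty\cdot S$. All of these are $O(\delta_0X)$ in $N$.

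There remains $\sum_\la a_\la\diamond Z_3^j\p_3\tU$. If $j<k$, the test functions satisfy $\|f\|_\F+\|\nabla_hf\|_D\ls X$, and we apply \eqref{tri}. If $j=k$, we first integrate by parts once in $Z_3$, so that the test function becomes $Z_3^{k-1}V$. In both cases $G$ is a bounded function of $x_3$ times $Z_3^i\p_3\tU$ with $i\le k+1\le m-2$. So $\|G\|_\F+\|\Gamma G\|_D\ls\delta_0$ by \eqref{lim}.

Altogether $\Pi(F)\ls\delta_0X(X+|R|_0)$, and the result follows for small $\delta_0$.
\end{proof}

\subsection{Decay in time estimate}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\U=(\p^\gamma U)_{|\gamma|\le2}$ and $Q=\B(U,U)$. For $T=1,2,4,\dots$ put $I_T=[T-1,2T-1]$ and
\[
\se(T)=\delta_0^{-1}\big(\|\U\|_{E(I_T)}+\|\Gamma\U\|_{D(I_T)}\big)\ls1 .
\]
Let $\A'=\A+\ep\p_3^2$. In the compatible case we extend all functions by reflection, and the extensions of $U$ and $Q$ lie in $H^2(\R^3)$. If $\ep=0$, the operator $\A'$ acts only horizontally. In both cases
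\[
U(t)=e^{t\A'}U_0-\mathbb P\int_0^te^{(t-\tau)\A'}Q(\tau)\,d\tau .
\]
Here $\p^\gamma$ commutes with the semigroup, and $\mathbb P$ is bounded on $H^2$ and commutes with $\Gamma$. Let $\se_L(T)$ be the contribution of the first term to $\se(T)$. By \eqref{semi}, $\se_L(T)\to0$, and under \eqref{Hs}, $\se_L(T)\ls(1+M_s/\delta_0)T^{-s/2}$.

\emph{Step 1: Test functions.} By duality, the part $\tau\in I_{T'}$ of the integral, where $T'\le T$, contributes at most $C\delta_0^{-1}\sup_{\gamma,f}|\iint_{I_{T'}}\p^\gamma Q\cdot f|$. Here $f$ solves the backward adjoint equation. Either it starts from a unit vector of $L^2$ at a time in $I_T$ and is zero at later times, or it has a source $\Gamma f_1$ supported in $I_T$ with $\|f_1\|_D=1$. We have
\[
\|f\|_E+\|(\p_1f,\Gamma f)\|_D+\|f\|_\F\ls1 .
\]
The first two bounds come from the form \eqref{form} for the adjoint. The flux of $P_{>1}f$ is bounded by $\|\Gamma f\|_D$. That of $P_{\le1}f$ is bounded as in Step 4 of Lemma \ref{Llin}, since the adjoint equation has the same characteristics.

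If $T'\le T/4$, then $f$ evolves freely for a time at least $T/2$ before reaching $I_{T'}$. By \eqref{semi} and the same flux estimate for $\p_1f$, on $I_{T'}$,
\begin{equation}\label{test}
\|(\p_1f,\Gamma f)\|_E+\|\p_1f\|_\F+\|P_{\le1}f\|_{L^\infty_tL^2_{x_3}L^\infty_{x_h}}\ls T^{-1/2},\qquad \|P_{>1}f\|_E\ls e^{-cT}.
\end{equation}
So for all $T'\le T$ we have $\|f\|_{S'}\ls(T'/T)^{1/4}$ and $\|\Gamma f\|_D\ls(T'/T)^{1/2}$ on $I_{T'}$.

\emph{Step 2: The nonlinearity.} We work on $I_{T'}$ and write $\se=\se(T')$ and $G=Z_3\p^\gamma U$. Then
\[
\p^\gamma Q=U_h*\nabla_h\U+\nabla_hU*\U+\nabla U*\nabla_h\nabla U+(U_3/\varphi)\diamond G .
\]
By \eqref{lim}, $\|\U\|_{E^3}+\|\nabla_h\U\|_{D^2}+\|G\|_\F\ls\delta_0$. Interpolation in $\xi_h$ and \eqref{Aint} give
\begin{gather*}
\|\nabla_h\U\|_D+\|G\|_E\ls\delta_0\se^{2/3},\qquad\|\nabla_hG\|_D\ls\delta_0\se^{1/3},\qquad\|\Gamma G\|_D+\|(\U,G)\|_S\ls\delta_0\se^{1/2}.
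\end{gather*}
Apply Lemma \ref{Lnull} to $V=U$. By the definition of $\se$,
\[
\|U\|_{E_\infty\cap S_\infty}+\|\nabla U\|_S+\|(\nabla_hU,\,U_3^\sharp/\varphi)\|_{D_\infty}+\|c_\la\|_{\ell^2}\ls\delta_0\se .
\]
Hence $\p^\gamma Q-\sum_\la(a_\la/\varphi)\diamond G$ is $O(\delta_0^2\se^{3/2})$ in $N$, and its pairing with $f$ is $O(\delta_0^2(T'/T)^{1/4}\se^{3/2})$.

For the sum over $\la$ we use \eqref{tri2}. The first terms there add up to $O(\delta_0^2(T'/T)^{1/2}\se)$. If $T'\ge T/2$, the second terms add up to $O(\delta_0^2\se^{3/2})$, as in \eqref{tri}. If $T'\le T/4$, the second bound of Lemma \ref{Lbil} and \eqref{test} estimate them by
\[
C\delta_0^2\se^{3/2}\,T^{-1/4}\sum_{\la\le1}\la^{1/2}\min\{T'^{1/2},\la^{-1}\}\ls\delta_0^2(T'/T)^{1/4}\se^{3/2}.
\]

We also need a cruder bound. Since $\|U_3/\varphi\|_{L^\infty_{x_3}L^2_{x_h}}\ls\|U\|^{1/2}\|\nabla_hU\|^{1/2}+\|\nabla_hU\|_{L^\infty_{x_3}L^2_{x_h}}$, H\"older's inequality gives
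\[
\|\p^\gamma Q\|_{L^1_tL^2_{x_3}L^1_{x_h}}\ls\delta_0^2\,T'^{3/4}\se^{5/3}.
\]
For $T'\le T/4$ we pair this with $P_{\le1}f$, and we pair $\|\p^\gamma Q\|_E\ls\delta_0^2$ with $P_{>1}f$. We conclude that
\begin{equation}\label{rec}
\se(T)\le\se_L(T)+C\delta_0\Big(T^{-1}+\sum_{T'\le T}\Theta(T',T)\Big),
\end{equation}
where
\begin{align}
\Theta&\le(T'/T)^{1/2}\se(T')+(T'/T)^{1/4}\se(T')^{3/2},\label{Th1}\\
\Theta&\le T^{-1/2}T'^{3/4}\se(T')^{5/3}\qquad\text{if }T'\le T/4 .\label{Th2}
\end{align}

\emph{Step 3: Iteration.} By \eqref{Th1}, $\Theta\ls(T'/T)^{1/4}\se(T')$. For small $\delta_0$, taking the upper limit in \eqref{rec} gives $\se(T)\to0$. Under \eqref{Hs}, multiplying by $T^a$ and taking suprema over finite ranges gives $\se(T)\ls T^{-a}$ with $a=\min\{\frac s2,\frac15\}$.

Suppose now that $\se(T)\ls T^{-a}$ with $\frac15\le a\le0.48$, and let $\frac14\le a'<\frac18+\frac34a$. A geometric mean gives
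\[
\min\{(T'/T)^{1/4},\ T^{-1/2}T'^{3/4}\}\le T^{-a'}T'^{\,2a'-1/4},
\]
and $2a'-\frac14<\frac32a$. Therefore
\[
\sum_{T'\le T}\Theta\le C_aT^{-a'}+C\sum_{T'\le T}(T'/T)^{1/2}\se(T').
\]
For decay exponents at most $0.48$, the last sum is absorbed in \eqref{rec} under a smallness condition independent of $s$ and $M_s$. So $a$ improves to $\min\{a',\frac s2,0.48\}$. The map $a\mapsto\frac18+\frac34a$ has the fixed point $\frac12$, so finitely many steps reach $\min\{\frac s2,0.48\}$.

If $\frac s2>0.48$, then \eqref{Th2} sums to $O(T^{-1/2})$, because $\frac53\cdot0.48>\frac34$. The terms with $T'\ge T/2$ are absorbed. So $\se(T)\ls T^{-s/2}$ in all cases.
\end{proof}

Inserting the final bound in the same sums also gives
\begin{equation}\label{asym}
\|U^0(t)-e^{t\A_0}U_0\|\le C\delta_0^2(1+t)^{-s/2},
\end{equation}
where $\A_0$ is $\A$ with $\ep=0$, and $C$ depends only on $m$, $\alpha$, $s$ and $M_s/\delta_0$.

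\subsection{Convergence rate in $L^2$}

\begin{proof}[Proof of Theorem \ref{T3}(i) and (ii)]
Take $\tU=U^0$, so that $V=W$. For $\ep t\le1$, the first bound in (i) follows from Proposition \ref{Pdiff} and \eqref{Rsize}. For $\ep t>1$ it is trivial. Both $\|U^\ep\|$ and $\|U^0\|$ are nonincreasing in time. So for every $T$,
\begin{equation}\label{mono}
\sup_{t\ge0}\|W(t)\|\le\sup_{t\le T}\|W(t)\|+2\|U^0(T)\| .
\end{equation}
With Theorem \ref{T2}, this completes (i).

For (ii), put $u'=(u_h,0)$ and use the splitting
\[
R^{(3)}=\sqrt\ep\,\big(\p_3U^0-(\alpha u',0)\big),\qquad R^{(2)}=\sqrt\ep\,(\p_2u^0,0),\qquad R^{(0)}=(\ep\alpha\p_3u'-\nabla p_2,0).
\]
Since $U=U^0+W$, on $[0,T]$ with $\ep T\le1$ we have $|R|_1\ls\sqrt\ep\|U^0\|_{L^2H^2}+\sqrt{\ep T}\|W\|_{X^1}$. Let $T_\ep=c/\ep$ with $c$ small. Proposition \ref{Pdiff} and Theorem \ref{T2} give
\begin{equation}\label{WX1}
\|W\|_{X^1(0,T)}^2\ls\ep\int_0^T(1+t)^{-s}dt,\qquad T\le T_\ep .
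\end{equation}
For $s<1$, \eqref{mono} with $T=T_\ep$ proves (ii).

For $s=1$ we must remove a logarithm. The $L^2$ energy identity and the trace inequality give
\[
\frac12\frac d{dt}\|W\|^2+\ep\|\p_3W\|^2\le|\langle\B(W,U^0),W\rangle|+C\ep\|U^0\|_{H^2}\big(\|W\|+\|W\|^{1/2}\|\p_3W\|^{1/2}\big).
\]
On $I_T\cap[0,T_\ep]$, the integral of the cubic term is at most
\[
C\big(\|\nabla_hU^0\|_{D_\infty}\|W\|_S+\|W_3\|_{D_\infty}\|\p_3U^0\|_S\big)\|W\|_{S'}\ls T^{1/4}\se(T)\|W\|_{X^1}^2\ls\ep\,T^{-1/4}\log(2T).
\]
Here we used \eqref{WX1}. The sum over dyadic $T$ is $O(\ep)$. Let $z=\sup_{t\le T_\ep}\|W\|$. Young's inequality now yields
\[
z^2\ls\ep+\ep\int_0^{T_\ep}\big(t^{-1/2}z+t^{-2/3}z^{2/3}\big)dt\ls\ep+\ep^{1/2}z+\ep^{2/3}z^{2/3}.
\]
So $z\ls\ep^{1/2}$, and \eqref{mono} finishes the proof.
\end{proof}

\subsection{Convergence rate in $L^\infty$}

Let $m\ge6$ and $I=[t_0,t_0+T]$, with $T\ge2$ and $\ep T\le1$. We treat three solutions of \eqref{diff} together: $V=U^\ep$, $V=W$, and $V=U^0$. In the last case we take $\ep=0$, $U=U^0$ and $\tU=0$. Put
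\[
\varrho=\|V\|_{X^3(I)}+\delta_0(\ep T)^{3/4}.
\]
By Proposition \ref{Pdiff} and \eqref{Rsize}, $\varrho\ls\delta_0$ for $V=U^\ep$. Letting $\ep\to0$ gives the same for $V=U^0$. For $V=W$ and $t_0=0$, we have $\varrho\ls\delta_0(\ep T)^{3/4}$.

\begin{lemm}\label{Lsm}
In each of the three cases, $\|V_\la(t_0+T)\|\ls\varrho\,\big(1+\min(\la,1)\sqrt T\big)^{-8/5}$ for all $\la$.
\end{lemm}

\begin{proof}
For $1\le\tau\le T/2$ put
\[
\bar\la=\min\{1,\max(\la,\tau^{-1/2})\},\qquad \la_*=\bar\la\sqrt\tau\ge1,\qquad \langle\la\rangle=\max(1,\la).
\]
With all norms taken on $I^\tau=[t_0+\tau,t_0+2\tau]$, define
\begin{gather*}
\{f\}_{\la,p}=\|f_\la\|_{E_p}+\bar\la\|f_\la\|_{D_p},\qquad \{f\}_\la=\{f\}_{\la,2}+\|f_\la\|_\F,\\
\M(V)=\sup_{1\le\tau\le\tau_1}\ \sup_\la\ \la_*^{8/5}\big(\{V\}_\la+\mathbf 1_{\{\la\le1\}}\|V_\la\|_Y\big),\qquad \tau_1\le T/2 .
\end{gather*}
Let $M=\varrho+\M(V)$ and $M'=\delta_0+\M(U)+\M(\tU)$. We shall show that $M\ls\varrho$.

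\emph{Step 1: The linear estimate.} Let $Q=\B(U,V)+\B(V,\tU)$, and note that $\|\nabla q_\la\|\ls\|Q_\la\|$. We estimate $V_\la$ on $I'=[t_0+\tau/2,t_0+2\tau]$. We use the form \eqref{form} if $\la\ge\tau^{-1/2}$, and the plain energy otherwise. For $\la\le1$ we then apply \eqref{char} on $I^\tau$. This gives
\begin{equation}\label{loc}
\{V\}_\la+\mathbf 1_{\{\la\le1\}}\|V_\la\|_Y\ls e^{-c\la_*^2}\|V_\la\|_{E(I')}+\bar\la^{-1}\|(Q_\la,R^{(0)}_\la)\|_{D(I')}+\|R^{(3)}_\la\|_{D(I')} .
\end{equation}
We use \eqref{split} with $\ell=\sqrt\ep/\bar\la\le\sqrt{\ep T}/\la_*$. The terms with $R$ are then at most
\begin{equation}\label{Rloc}
C\ell^2\delta_0+C\ell^{3/2}\bar\la\|g_\la\|_{D_\infty(I')} .
\end{equation}
Since $\|Q\|_D\ls\delta_0\varrho$, this shows that $\M(V)\ls\varrho$ for $\tau_1\le2$. For a fixed splitting of $R$, \eqref{loc} also shows that the quantities defining $\M$ tend to zero as $\la\to0$ or $\la\to\infty$, uniformly in $\tau$. Each is continuous in $\tau$, so $\M$ is finite and continuous in $\tau_1$. For $\tau\ge2$ we have $I'=I^{\tau/2}\cup I^\tau$, and the weights on these two intervals are comparable. So it suffices to estimate $Q$ and $g$ on $I^\tau$.

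\emph{Step 2: Interpolation.} By the definition of $\varrho$, Theorem \ref{T1} and \eqref{lim},
\[
\{V\}_\la\ls\varrho\langle\la\rangle^{-3},\quad \sum_{j\le2}\{Z_3^jV\}_\la\ls\varrho\langle\la\rangle^{-1},\quad \{\p_3(U,\tU)\}_{\la,2}\ls\delta_0\langle\la\rangle^{-5},\quad \{\p_3^2\tU\}_\la\ls\delta_0\langle\la\rangle^{-4}.
\]
Interpolating with $\M$ by means of \eqref{Aphi} and \eqref{Aint}, we get
\begin{equation}\label{half}
\begin{aligned}
\{V\}_\la&\ls M\la_*^{-4/5}\langle\la\rangle^{-3/2},&\{(U,\tU)\}_{\la,\infty}&\ls(M'\delta_0)^{1/2}\la_*^{-4/5}\langle\la\rangle^{-5/2},\\
\{Z_3V\}_\la&\ls M\la_*^{-4/5}\langle\la\rangle^{-1/2},&\{\p_3\tU\}_\la&\ls(M'\delta_0)^{1/2}\la_*^{-4/5}\langle\la\rangle^{-2}.
\end{aligned}
\end{equation}
One more interpolation gives $\{g\}_{\la,\infty}\ls(M'\delta_0)^{1/2}\la_*^{-2/5}$. So \eqref{Rloc} is at most $C(\ep T)^{3/4}(M'\delta_0)^{1/2}\la_*^{-8/5}$.

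\emph{Step 3: Products.} The terms of $Q$ are
\[
U_h*\nabla_hV,\qquad \nabla_h\tU*V_h,\qquad (U_3/x_3)*Z_3V,\qquad U_3\diamond Z_3V,\qquad V_3\diamond\p_3\tU .
\]
Localize the factor containing $U$ or $\tU$ at frequency $\mu$, and the factor containing $V$ at frequency $\nu$. We claim that each product is $O(MM'\omega_{\mu\nu})$ in $D$, where
\[
\omega_{\mu\nu}=\frac{\min(\mu,\nu,1)^{1/2}\min(\bar\mu,\bar\nu)^{1/2}}{(\mu_*\nu_*)^{4/5}\langle\mu\rangle^{1/2}\langle\nu\rangle^{1/2}} .
\]
Put the factor of lower frequency in $L^\infty$ in $(t,x_h)$. Bernstein's inequality gives
\[
\|f_\mu f'_\nu\|_D\ls\frac{\min(\mu,\nu)}{\max(\bar\mu,\bar\nu)}\{f\}_{\mu,\infty}\{f'\}_{\nu,2},
\]
and the same with the indices $2$ and $\infty$ exchanged. The divergence condition gives $\{U_3/x_3\}_{\mu,\infty}\ls\mu\{U\}_{\mu,\infty}$ and $\{V_3\}_{\nu,\infty}\ls\nu^{1/2}\{V\}_\nu$. Also $\la/\bar\la\le\langle\la\rangle$ and $\min(\mu,\nu)\le\min(\mu,\nu,1)\langle\mu\rangle$. With \eqref{half}, this proves the claim for the first three products, for the fourth when $\mu>1$, and for the fifth when $\nu>1$.

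For $\mu\le1$ the divergence condition gives $\|(U_3)_\mu\|_{Y_\infty}\ls\mu^{1/2}\|U_\mu\|_Y$. By Lemma \ref{Lbil},
\[
\|(U_3)_\mu\diamond(Z_3V)_\nu\|_D\ls\mu^{1/2}\min(\mu,\nu)^{1/2}M'\mu_*^{-8/5}\{Z_3V\}_\nu\ls MM'\omega_{\mu\nu},
\]
because $\mu^{1/2}\mu_*^{-4/5}\le\tau^{-1/4}\le\min(\bar\mu,\bar\nu)^{1/2}$. The fifth product with $\nu\le1$ is treated in the same way, using $\|V_\nu\|_Y$ and $\{\p_3\tU\}_\mu$. This proves the claim.

Only pairs with $\max(\mu,\nu)\ge\la/8$ contribute to $Q_\la$. Summing first over the smaller frequency, we find
\[
\|Q_\la\|_D\ls MM'\tau^{-1/2}\la_*^{-3/5}=MM'\,\bar\la\,\la_*^{-8/5}.
\]

\emph{Step 4: Conclusion.} By \eqref{loc},
\[
M\ls\varrho+MM'+(\ep T)^{3/4}(M'\delta_0)^{1/2}.
\]
For $V=U^\ep$ and $V=U^0$ we have $M\ls M'$, and so $M'\ls\delta_0+M'^2$. Continuity in $\tau_1$ gives $\M(U^\ep)+\M(U^0)\ls\delta_0$. Hence $M'\ls\delta_0$ in all three cases. The inequality then gives $M\ls\varrho$, and we take $\tau=T/2$.
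\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
By \eqref{closed}, $\|\p_3V_\la\|_{E_\infty}\ls\delta_0\langle\la\rangle^{-3}$. Bernstein's inequality and \eqref{Aphi} give
\begin{equation}\label{Linf}
\|V(t)\|_{L^\infty}\ls\delta_0^{1/3}\sum_\la\la\langle\la\rangle^{-1}\|V_\la(t)\|^{2/3}.
\end{equation}
Let $t=t_0+T$. For $\la\le1$ we use Lemma \ref{Lsm}, noting that $\frac23\cdot\frac85>1$. For $\la>1$ we interpolate it with $\|V_\la\|\ls\varrho\la^{-3}$, which gives $\|V_\la(t)\|\ls\varrho\,T^{-3/4}\la^{-3/16}$. Therefore
\[
\|V(t_0+T)\|_{L^\infty}\ls\delta_0^{1/3}\varrho^{2/3}T^{-1/2}.
\]
If $2\le t\le1/\ep$, apply this to $W$ on $[0,t]$. It gives $\|W(t)\|_{L^\infty}\ls\delta_0(\ep t)^{1/2}t^{-1/2}=\delta_0\ep^{1/2}$. If $t>1/\ep$, apply it to $U^\ep$ and $U^0$ separately on $[t-1/\ep,t]$. Each is then $O(\delta_0\ep^{1/2})$ in $L^\infty$. If $t<2$, insert $\|W(t)\|_3\ls\delta_0\ep^{3/4}$ directly in \eqref{Linf}.
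\end{proof}

\section{Optimality of the rates}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) The trace $g^0=(\p_3U^0_h-(\alpha u^0_h,0))|_{x_3=0}$ is continuous in time with values in $L^2(\R^2)$, and it is nonzero at $t=0$. Choose $\psi\in C_c^\infty((0,1)\times\R^2)$ with $\int g^0\cdot\psi\,dx_hdt\ne0$, and choose $\phi\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. We test the horizontal components of \eqref{diff} for $V=W$ with $f=\psi\,\phi(x_3/\sqrt\ep)$, and move all derivatives onto $f$.

On the wall $\p_3W_h=-g^0+\alpha(u_h^\ep-u_h^0,0)$, and the trace of $W$ tends to zero. So the boundary term has absolute value at least $c\ep$ for small $\ep$. Since $\|R\|\ls\ep$, the source contributes $O(\ep^{5/4})$. So does the pressure, because $\|q\|_{D_\infty(0,1)}\ls\ep^{3/4}$ by Proposition \ref{Pdiff}. The functions $\p_tf$, $\A^*f$, $\ep\p_3^2f$, $U\cdot\nabla f$ and $\nabla U^0$ are bounded uniformly in $\ep$, where we use $|U_3|\ls x_3$. Hence, for $p=2$ and $p=\infty$,
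\[
\ep\ls\iint_{\operatorname{supp}f}|W|\ls\ep^{\frac12(1-\frac1p)}\sup_{t\le1}\|W(t)\|_{L^p}.
\]

(ii) Let $0\ne\phi\in C_c^\infty(0,\infty)$. If $s<1$, let $\hat\psi(\xi_h)=|\xi_h|^{s-1}\mathbf 1_{\{|\xi_h|\le1\}}$. If $s=1$, let $\psi\in C_c^\infty(\R^2)$ have nonzero integral. Take
\[
u_0=\kappa\,(\psi\phi',\,0,\,-\p_1\psi\,\phi),\qquad b_0=0 .
\]
Then \eqref{Hs} holds, and $M_s$ and $\delta_0$ are fixed multiples of $\kappa$. The first components of $e^{t\A_0}U_0$ form a pair $\kappa\Psi(t,x_h)\phi'(x_3)$. The energy identity gives $|e^{t\A_0(\xi_h)}z|\ge e^{-t|\xi_h|^2}|z|$. Together with \eqref{semi}, this shows that $\|\Psi(t)\|_{L^2(\R^2)}$ is comparable to $t^{-s/2}$ for $t\ge1$.

Suppose that $\sup_t\|W(t)\|\le\kappa^2T^{-s/2}$ for some $T\ge1$. By \eqref{asym},
\[
\|U^\ep(t)-e^{t\A_0}U_0\|\le C\kappa^2T^{-s/2}\qquad\text{for }T\le t\le2T .
\]
So $\|U^\ep(T)\|\le C\kappa T^{-s/2}$. If $\kappa$ is small, then on the same interval
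\[
|\langle\p_3U^\ep_1,\Psi\phi\rangle|=|\langle U_1^\ep,\Psi\phi'\rangle|\ge c\kappa T^{-s},\qquad\text{and hence}\qquad\|\p_3U^\ep\|\ge c\kappa T^{-s/2}.
\]
The energy inequality $2\ep\int_T^{2T}\|\p_3U^\ep\|^2dt\le\|U^\ep(T)\|^2$ then forces $\ep T\le C_1$, with $C_1$ independent of $\ep$ and $T$. The supposition therefore fails for $T=2C_1/\ep$. That is,
\[
\sup_{t\ge0}\|W(t)\|>\kappa^2(2C_1)^{-s/2}\ep^{s/2}.\qedhere
\]
\end{proof}

\appendix
\section{Some useful inequalities}\label{SA}

\begin{lemm}\label{LA1}
We have
\[
\|f\|_{S_p}^2\ls\|f\|_{E_p}\|\p_2f\|_{D_p},\qquad \|f\|_{S'_p}^2\ls\|f\|_{E_p}\|\p_1f\|_{D_p},\qquad [f]_{k,\infty}\ls[f]_k+[\p_3f]_k .
\]
The products $S_\infty\cdot S'_p$ and $S_p\cdot S'_\infty$ lie in $D_p$. The products $S_\infty\cdot D_p$ and $S_p\cdot D_\infty$ lie in $N_p$. The product $N\cdot S'$ lies in $L^1$. Moreover,
\begin{align}
\|fg\|_{D_p^k}&\ls[f]_{k,p}[g]_{k,\infty}\qquad(k\ge1),\label{Aprod}\\
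\|fg\|_D&\ls\|f\|_K\big(\|g\|_E+\|g\|_D+\|\p_1g\|_D\big).\label{AK}
\end{align}
\end{lemm}

\begin{proof}
The first three bounds follow from $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ in one variable. The inclusions are H\"older's inequality. In \eqref{Aprod}, one of the two factors in each Leibniz term has fewer than $k$ derivatives. We put that factor in $S$ and the other in $S'$, with the appropriate indices. In \eqref{AK}, the bracket controls $g$ both in $S'$ and in $L^2L^2L^2L^\infty$.
\end{proof}

\begin{lemm}\label{LA2}
(a) There are smooth bounded functions $c_{ij}(x_3)$ and $c'_{ij}(x_3)$ such that
\begin{equation}\label{AZ}
Z_3^j=\varphi\sum_{i<j}c_{ij}Z_3^i\p_3\quad(j\ge1),\qquad [Z_3^j,\p_3]=\sum_{i<j}c'_{ij}Z_3^i\p_3 .
\end{equation}
Consequently, if $j\ge1$, or if $j=0$ and $fg=0$ on the wall, then for bounded $\psi$
\begin{equation}\label{Adiff}
\big|\langle Z_3^j\p_3g,\psi Z_3^jf\rangle+\langle Z_3^jg,\ \psi Z_3^j\p_3f+\p_3\psi\,Z_3^jf\rangle\big|\ls\|\psi\|_{L^\infty}\sum_{i\le j}\|Z_3^ig\|\sum_{i<j}\|Z_3^i\p_3f\| .
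\end{equation}
(b) For a function of $x_3>0$ with values in a Banach space,
\begin{equation}\label{Aphi}
\|f\|_{L^\infty}^2\ls\|f\|_{L^2}\|f'\|_{L^2},\quad \|\varphi^{1/2}f\|_{L^\infty}\ls\|(f,Z_3f)\|_{L^2},\quad \|f\|_{L^\infty}\ls\|f\|_{L^2}^{2/3}\|f'\|_{L^\infty}^{1/3}.
\end{equation}
For values in a Hilbert space and $j\le n$,
\begin{equation}\label{Aint}
\|f'\|_{L^2}^2\ls\|f\|_{L^2}\|f''\|_{L^2},\qquad \|Z_3^jf\|_{L^2}\ls\|f\|_{L^2}^{1-j/n}\Big(\sum_{i\le n}\|Z_3^if\|_{L^2}\Big)^{j/n}.
\end{equation}
(c) The operators $\mathcal H_nf=x_3^{-n}\int_0^{x_3}z^{n-1}f\,dz$, $n=1,2$, are bounded on $L^2_{x_3}$ and $L^\infty_{x_3}$, with any number of conormal derivatives. Also $\p_3\mathcal H_1=\mathcal H_2\p_3$.

\noindent(d) If $\Delta q=\dv F$ in $\R^3_+$ and $\p_3q=F_3$ on the wall, then
\begin{equation}\label{ANeu}
\|\nabla q\|_k\ls\|F\|_k .
\end{equation}
\end{lemm}

\begin{proof}
(a) The identities \eqref{AZ} follow by induction from $[Z_3,\p_3]=-\varphi'\p_3$. For \eqref{Adiff}, commute $Z_3^j$ with $\p_3$ and integrate by parts. In the commutator acting on $g$, move the factor $\varphi$ from $Z_3^jf$ onto $Z_3^i\p_3g$.

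(b) For \eqref{Aphi}, integrate the derivatives of $|f|^2$, $\varphi|f|^2$ and $|f|^3$. The first inequality in \eqref{Aint} is the classical Hardy--Littlewood inequality on the half-line. The second follows by iterating $\|Z_3f\|^2=-\langle f,(Z_3+\varphi')Z_3f\rangle$.

(c) Use Hardy's inequality and $Z_3\mathcal H_nf=(1+x_3)^{-1}(f-n\mathcal H_nf)$.

(d) For tangential derivatives this is the energy estimate. The others follow by induction on the number of vertical derivatives, from $Z_3\nabla_hq=\varphi\nabla_h\p_3q$ and $Z_3\p_3q=Z_3F_3+\varphi\dv_h(F_h-\nabla_hq)$.
\end{proof}

\end{document}
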